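# N-dimensional Auto-Bäcklund Transformations and All Real Rational Solutions to the n-dimensional Burgers System

Claude

*Autonomous unpublished manuscript*

**Abstract:** All real solutions of the irrotational n-dimensional Burgers system that are rational in the space variables are determined, for every $n$. A rational initial velocity stays rational if and only if it equals $Ax+b-2\mu\nabla\ln\psi_0$, where $\psi_0$ is a product of powers of polynomials that is polyharmonic on each eigenspace of the symmetric matrix $A$. The solution is then given by a finite formula. For $n\le5$, and for all $n$ outside one configuration of eigenvalues, every such solution is obtained by a single auto-Bäcklund transformation (Auto-BT) from a harmonic seed frozen into an affine flow. For $n\le3$ the seeds are listed explicitly.

**Keywords:** n-dimensional Burgers system; Auto-BT; Cole-Hopf transformation; rational solution; isotropic hypersurface

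**AMS Subject Classification:** 35Q53; 35C05; 37K35

## 1. Introduction

The Burgers equation describes the competition between convection and diffusion, and arises in acoustics, cosmology and turbulence. Its irrotational n-dimensional form is

$$u_t+(u\cdot\nabla)u=\mu\Delta u,\qquad \frac{\partial u_i}{\partial x_j}=\frac{\partial u_j}{\partial x_i},\qquad \mu>0. \tag{1}$$

The Cole-Hopf transformation $u=-2\mu\nabla\ln\varphi$ reduces it to $\varphi_t=\mu\Delta\varphi$ [1,2]. Wang, Zhang and Li [3] proposed an Auto-BT for (1) and iterated it on the seed $x/t$ to get a sequence of rational solutions. The one-dimensional pole expansions [4] were extended to $n$ dimensions by Frisch and Mineev-Weinstein [5], using polynomial $\varphi$. Further families appear in [6], and the affine solutions for $n=2$ are listed in [7].

These works construct families. To our knowledge, the full set of rational solutions has not been determined for any $n\ge2$. The difficulty is that homogeneous balance fixes neither the order nor the residue of a pole lying on a complex characteristic hypersurface. The steady solution $2\mu x/|x|^2$ in $\mathbb R^3$ already has such a pole.

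In this paper a *rational solution* is a solution $u=N/D$ of (1), where $D$ and the components of $N$ are polynomials in $x$ whose coefficients are real analytic functions of $t$ on an interval $J\ni0$, and $D(\cdot,t)\not\equiv0$ for each $t\in J$. We find all rational solutions (Theorem 1), show how Auto-BTs generate them from seeds (Theorem 2), and list the seeds for $n\le3$ (Theorem 3).

On $\mathbb C^n$ the dot product is bilinear, $q(\xi)=\xi\cdot\xi$, and $|\xi|$ is the Hermitian norm. A vector is *isotropic* if $q(\xi)=0$. A *product of powers* is a finite product $\prod P_k^{\lambda_k}$ with complex polynomials $P_k$ and complex exponents $\lambda_k$.

## 2. Derivation of n-dimensional Auto-BT

The operators $\partial_i$ and $x_i+2\mu t\partial_i$ commute with $\partial_t-\mu\Delta$. Let $\mathcal W$ be the Weyl algebra of differential operators in $x$ with real polynomial coefficients. For $L\in\mathcal W$, replace each $x_i$ by $x_i+2\mu t\partial_i$ to get $\hat L$. Then $\hat L\varphi$ solves the heat equation, and $L[u]=\hat L\varphi/\varphi$ is a polynomial in $x,t,u$ and the derivatives of $u$. Hence

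$$T_Lu=u-2\mu\nabla\ln L[u] \tag{2}$$

solves (1) whenever $u$ does and $L[u]\not\equiv0$. This mechanism is well known; see [8] for its infinitesimal form when $n=1$.

For $L=\partial_l$, (2) reads $u-2\mu\nabla u_l/u_l$, with the same $l$ in all components. Formula (6)″ of [3] takes $l=i$ in the $i$-th component. This is harmless for the separable and plane wave seeds used there, but it fails in general. For $\varphi=(x_1^3-3x_1x_2^2)x_3\cdots x_n$ it gives the components $-4\mu x_1/(x_1^2-x_2^2)$, $-2\mu/x_2$, $0,\dots,0$, which leave the residual $16\mu^2x_1(x_1^2+x_2^2)/(x_1^2-x_2^2)^3$ in the first equation of (1). We therefore use (2).

Consider an initial velocity

$$u_0=Ax+b-2\mu\nabla\ln\psi_0, \tag{3}$$

with $A$ real symmetric and $b$ real. Then $\varphi(\cdot,0)=G\psi_0$, where $G=\exp[-(x\cdot Ax+2b\cdot x)/4\mu]$. Conjugation by $G$ is an automorphism of $\mathcal W$. So **the Auto-BTs (2) keep $A$ and $b$, and replace $\psi_0$ by $L\psi_0$ with $L\in\mathcal W$ arbitrary.**

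## 3. Derivation of all rational solutions

Let $u$ be a rational solution.

### 3.1. Homogeneous balance at real points

For a rational function of $x$, let $\operatorname{ord}_c$ be the order of the numerator at $c$ minus that of the denominator. Define $\deg$ in the same way. For vectors take the least order and the greatest degree.

Let $F$ be $D$ or a nonzero component of $N$. The set $Z_j$ of real $(x,t)$ at which $F(\cdot,t)$ has order at least $j$ is a countable union of analytic manifolds. By Sard's theorem, for almost every $t_0$, each point of $Z_j$ with $t=t_0$ lies on a curve $(x(t),t)$ in $Z_j$. Differentiating $\partial_x^\alpha F(x(t),t)=0$ for $|\alpha|\le j-2$ shows that $F_t$ has order at least $j-1$ there. Also $\deg F_t\le\deg F$ outside a discrete set of times. Thus at almost every time, which we call *good*,

$$\operatorname{ord}_cu_t\ge\operatorname{ord}_cu-1\quad\text{for all }c\in\mathbb R^n,\qquad \deg u_t\le\deg u .$$

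Write (1) as $\tfrac12\nabla q(u)=\mu\Delta u-u_t$. Since $u$ is real, the leading terms in $q(u)$ cannot cancel. If $\operatorname{ord}_cu=\beta\le-2$, Euler's identity shows that the left side has order exactly $2\beta-1$, while the right side has order at least $\beta-2>2\beta-1$. If $\deg u=\beta\ge2$, the left side has degree $2\beta-1$ and the right side at most $\beta$. Both are impossible, which proves the following.

**Lemma 1.** *At a good time, $\operatorname{ord}_cu\ge-1$ for all real $c$, and $\deg u\le1$.*

### 3.2. Isotropic hypersurfaces

A complex hypersurface $X=\{P=0\}$, with $P$ squarefree and holomorphic, is *isotropic* if $q(\nabla P)=\sigma P$ with $\sigma$ holomorphic. Then $\nabla P$ is tangent to $X$, and $2(\operatorname{Hess}P)\nabla P=\sigma\nabla P$ on $X$. So its integral curves in $X$ are straight. For a smooth point $x_0$ and $\xi=\nabla P(x_0)$, we have along the line $x_0+s\xi$

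$$P=0,\qquad \nabla P=g(s)\xi,\qquad \sigma=2g'(s),\qquad g(0)=1. \tag{4}$$

The tangent cone $C_pX$ is the zero set of the lowest Taylor form of $P$ at $p$. We use the following known fact [9]: *every tangent hyperplane at a smooth point of $C_pX$ is a limit of tangent hyperplanes of $X$ at smooth points tending to $p$.* For isotropic $X$ it has two consequences.

**(a)** $C_pX$ is isotropic. If $\xi$ is normal to it at a smooth point, then $p+s\xi\in X$ for small $s$. This follows by passing to the limit in (4).

**(b)** If a real $C^1$ function $F$ has a local minimum on $X$ at $p$, then $\partial F=(\partial F/\partial x_i)$ is isotropic at $p$. Indeed, $\operatorname{Re}(\partial F\cdot v)\ge0$ on the complex cone $C_pX$, so $\partial F\cdot v=0$ there. Hence either $\partial F=0$, or $C_pX$ is the hyperplane with normal $\partial F$ and (a) applies.

The use of (b) below is in the spirit of Zerner's theorem [10].

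**Lemma 2.** *If $X$ is algebraic and isotropic and $x\in X$, then $X$ has a real point $z$ with $|z-\operatorname{Re}x|\le3|\operatorname{Im}x|$.*

*Proof.* Assume $\operatorname{Im}x\ne0$, and let $z$ minimize on $X$ the proper function

$$F(z)=2|\operatorname{Im}z|+\left(|\operatorname{Re}z-\operatorname{Re}x|^2+|\operatorname{Im}x|^2\right)^{1/2}.$$

If $z$ were not real, then $2\partial F=\alpha-i\beta$ with real vectors satisfying $|\alpha|<1$ and $|\beta|=2$. This contradicts (b). So $z$ is real, and $F(z)\le F(x)$ gives the bound. ∎

**Lemma 3.** *Let $P$ be a nonconstant, real, squarefree polynomial with isotropic zero set $X$. Then there is an analytic submanifold $\Sigma\subset X\cap\mathbb R^n$, of codimension $d\ge2$ in $\mathbb R^n$, near which $P$ is a nonvanishing multiple of the squared distance $\Gamma$ to $\Sigma$.*

*Proof.* By Lemma 2, $X\cap\mathbb R^n$ is not empty. Let $\Sigma$ be a small open piece of it that is an analytic manifold on which $P$ has constant order $e$. Take analytic coordinates $x=p(\theta)+\sum_{j=1}^d\eta_j\nu_j(\theta)$, with $\nu_j$ an orthonormal normal frame. Then $\Gamma=q(\eta)$.

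The lowest form $P_p$ of $P$ at $p\in\Sigma$ depends only on $\eta$. Its zero set is isotropic by (a), so $d\ge2$. It has no real zero $\eta\ne0$. Otherwise $X$ would contain points $p+\rho\sum\eta_j\nu_j+o(\rho)$ as $\rho\to0^+$. By Lemma 2 it would contain real points of this form, and these cannot lie on $\Sigma$.

Suppose $P_p$ has a zero with $q(\eta)\ne0$. By homogeneity, $F=\ln(|\eta|^2/|q(\eta)|)$ attains a minimum among such zeros. Scale the minimizer so that $q(\eta)=1$. It is not real, so $|\eta|>1$. But

$$\partial F=\bar\eta/|\eta|^2-\eta,\qquad q(\partial F)=|\eta|^{-4}-1\ne0,$$

which contradicts (b). Since $P_p$ is real, it is therefore a constant multiple of $q(\eta)^{e/2}$.

The normals of this cone are all the nonzero isotropic $\eta$. By (a), $P(\theta,\eta)=0$ for real $\theta$ and small isotropic $\eta$, and hence also for complex $\theta$. Thus $P=\Gamma P_1$ with $P_1$ holomorphic. If $e>2$, then $\{P_1=0\}$ is isotropic and has the same tangent cones along $\Sigma$, so the same argument shows that $\Gamma$ divides $P_1$. This is impossible because $P$ is squarefree. Hence $e=2$ and $P_1\ne0$ on $\Sigma$. ∎

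### 3.3. Absence of multiple poles

Over an algebraically closed field of characteristic zero, a closed rational 1-form is the sum of an exact form and logarithmic forms. Apply this to $u\cdot dx$ over the convergent Puiseux series in $t$. On a subinterval $J'\subset J$ we get

$$u=-2\mu\nabla w,\qquad w=R+\sum_k\lambda_k\ln P_k,\qquad w_t=\mu\left(\Delta w+q(\nabla w)\right), \tag{5}$$

after adding a function of $t$ to $R$. Here $R$ is rational in $x$, and all coefficients are analytic in $t$. By the Bertini–Noether theorem we may shrink $J'$ so that the $P_k$ and the factors of the denominator of $R$ stay irreducible, distinct where they were distinct, and of constant degree.

By (1), $u_t$ is the gradient of a rational function, so it has no residues. Hence the $\lambda_k$ are constants. The decomposition is unique and $u$ is real, so $\nabla R$ is real.

We show that $R$ is a polynomial in $x$. Suppose $R=B/P^m$, $m\ge1$, near a generic point of a polar hypersurface with local defining function $P$. Then

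$$q(\nabla R)=\frac{m^2B^2q(\nabla P)}{P^{2m+2}}-\frac{2mB\,\nabla B\cdot\nabla P}{P^{2m+1}}+O(P^{-2m}).$$

All other terms of the equation in (5) are $O(q(\nabla P)P^{-m-2})+O(P^{-m-1})$. So the hypersurface is isotropic, and

$$m\sigma B=2\nabla B\cdot\nabla P\quad\text{on }P=0. \tag{6}$$

Fix a good time in $J'$ and apply Lemma 3 to the polar set of $R$. Near $\Sigma$ we have $R=B/\Gamma^m$, with $B$ holomorphic and not identically zero on $\Gamma=0$. (For $d=2$ the two branches are conjugate, so they have the same $m$.) The squared distance satisfies $q(\nabla\Gamma)=4\Gamma$ and $\nabla\Gamma\cdot\nabla=2\eta\cdot\partial_\eta$. Thus (6) becomes

$$B(\theta,s\eta)=s^mB(\theta,\eta)\quad\text{for isotropic }\eta .$$

For some real $\theta$ and isotropic $\eta$ the right side is nonzero. At $p=p(\theta)$ we then have $\operatorname{ord}_pB\le m$, so $\operatorname{ord}_pR\le-m$ and $\operatorname{ord}_p\nabla R\le-2$. Each $\nabla P_k/P_k$ has order at least $-1$. Hence $\operatorname{ord}_pu\le-2$, which contradicts Lemma 1.

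So $R$ is a polynomial, and its degree is at most two by Lemma 1.

### 3.4. Motion of the poles

In the equation for $w$, every term involving the $P_k$ has degree at most zero. Hence $R_t-\mu q(\nabla R)$ depends only on $t$, and $U=-2\mu\nabla R$ is an affine solution of (1). Move the time origin into $J'$ for the moment. Then $U$ and its Lagrangian coordinate $y$ are

$$U=(I+tA)^{-1}(Ax+b),\qquad y=(I+tA)^{-1}(x-tb), \tag{7}$$

with $A$ real symmetric and $b$ real. For a suitable $c(t)$, the function $\psi=c(t)\prod P_k^{\lambda_k}$ satisfies

$$\psi_t+U\cdot\nabla\psi=\mu\Delta\psi, \tag{8}$$

which is equation (8) of [3] for the seed $U$.

Let $P$ be a factor with exponent $\lambda\ne0,1$, and write $\psi=P^\lambda B$. The terms in $P^{\lambda-2}$ show that $P=0$ is isotropic. The terms in $P^{\lambda-1}$ give

$$P_t+U\cdot\nabla P=\mu\left[(\lambda-1)\sigma+\Delta P+2\nabla P\cdot\nabla B/B\right]\quad\text{on }P=0.$$

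We restrict this to a generic line (4), on which $g$ is a polynomial.

To compute $\Delta P$, let $W_s$ be the Hessian of $P$ at $x_0+s\xi$. By (4), $W_s\xi=g'\xi$. Since $W_s$ is symmetric, it preserves $\xi^\perp$ and acts by $g'$ on $\mathbb C^n/\xi^\perp$. Differentiating $\nabla P=g\xi$ with respect to $x_0$ along the hypersurface gives $W_s(I+sW_0)=gW_0$ on $\xi^\perp/\mathbb C\xi$. If $\kappa_1,\dots,\kappa_{n-2}$ are the eigenvalues of $W_0$ on this quotient, then $\Delta P=2g'+g\sum\kappa_i/(1+\kappa_is)$. Therefore

$$\frac{P_t+U\cdot\nabla P}{\mu g}=2\lambda\frac{g'}{g}+\sum_i\frac{\kappa_i}{1+\kappa_is}+2\frac{d}{ds}\ln B. \tag{9}$$

The right side tends to zero as $s\to\infty$, because $B$ is a product of powers.

For the left side, let $x_0(t)$ move on $P(\cdot,t)=0$, and differentiate $P(x_0(t)+s\xi(t),t)=0$. Since $\xi\cdot\dot\xi=0$, we get $P_t/g=-\xi\cdot\dot x_0$, which is independent of $s$. Also $U\cdot\nabla P/g=U\cdot\xi$ is affine in $s$. Thus **both sides of (9) vanish.**

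It follows that $P$ divides $P_t+U\cdot\nabla P$, and by degrees the quotient depends only on $t$. So $P(x,t)$ is a function of $t$ times $P(y,0)$. Hence

$$\psi(x,t)=\Psi(y,t)=H(y)\,p(y,t), \tag{10}$$

where $H$ is a product of powers and $p$ is a polynomial in $y$ of bounded degree.

### 3.5. Dependence on time

Let $a_1,\dots,a_r$ be the distinct eigenvalues of $A$, and let $\Delta_j$ be the Laplacian on the $j$-th eigenspace. Equation (8) becomes

$$\Psi_t=\sum_j\tau_j'(t)\Delta_j\Psi,\qquad \tau_j=\frac{\mu t}{1+a_jt}. \tag{11}$$

Put $\psi_0=\Psi(\cdot,0)$ and $\exp(\sum\tau_j(t)z_j)=\sum e_k(z)t^k$. The Taylor coefficients of $\Psi$ in $t$ are $e_k(\Delta_1,\dots,\Delta_r)\psi_0$. By (10), they span a space of finite dimension $\delta$.

Let $\mathfrak a\subset\mathbb C[z]$ be the ideal of polynomials $f$ with $f(\Delta_1,\dots,\Delta_r)\psi_0=0$. If it had $\delta+1$ distinct zeros $z^{(i)}$, the functions $\exp(\tau(t)\cdot z^{(i)})$ would be linearly dependent. This is impossible, since their exponents are rational functions with nonconstant differences. So $\mathfrak a$ has finitely many zeros, and $\mathbb C[\Delta_1,\dots,\Delta_r]\psi_0$ is finite dimensional.

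Each element of this space is $Hf$ with $f$ rational, and $\Delta_j$ lowers $\deg f$. So $\Delta_j$ has no nonzero eigenvalue there, and for some $K$

$$\Delta_j^K\psi_0=0,\qquad j=1,\dots,r. \tag{12}$$

Consequently $u$ is given by the finite sum

$$u=U-2\mu\nabla_x\ln\Psi(y,t),\qquad \Psi=\sum_\alpha\frac{\tau_1^{\alpha_1}\cdots\tau_r^{\alpha_r}}{\alpha_1!\cdots\alpha_r!}\,\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}\psi_0(y). \tag{13}$$

By analyticity (13) holds on all of $J$. The matrix $I+tA$ is invertible on $J$: at a singular time $U$ has a pole in $t$, whereas the logarithmic $x$-gradient of a product of powers of polynomials in $(x,t)$ has none.

At any $t_1\in J$, (13) gives data of the form (3), (12) with the matrix $A(I+t_1A)^{-1}$, which has the same eigenspaces as $A$. An analytic solution is determined by its initial value, so we may move the time origin back.

Conversely, suppose (3) is real and $\psi_0$ is a product of powers satisfying (12). Then $\Psi$ in (13) solves (11), and $\Psi/\psi_0$ is real and rational. So (13) is a rational solution. We have proved the main result.

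**Theorem 1.** *Let $n\ge1$. A real vector field $u_0$ is the initial value of a rational solution of (1) if and only if it has the form (3), where $\psi_0$ is a product of powers satisfying (12). The solution is (13). In particular, every rational solution is also rational in $t$, has only simple poles in $x$, and has degree at most one in $x$.*

Reality cannot be dropped. For every rational $f$, the field $-2\mu\nabla f(x_1+ix_2)$ is a complex steady solution, and its poles and growth can have any order.

## 4. Application of Auto-BT

If $\psi_0=h$ satisfies $\Delta_jh=0$ for all $j$, then (13) reduces to

$$u=U-2\mu\nabla_x\ln h(y). \tag{14}$$

We call such $h$, and the solution (14), *frozen*. The choice $h=1$ gives the affine solutions, and $A=0$, $b=0$ gives steady solutions.

### 4.1. Generation from frozen seeds

Let $u$ be a rational solution with data (3). If $\alpha$ is maximal with $\Delta_1^{\alpha_1}\cdots\Delta_r^{\alpha_r}\psi_0\ne0$, this function is frozen. By Section 2, an Auto-BT therefore sends $u$ to a frozen seed.

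For the opposite direction we need $\psi_0=Lh$ with $h$ frozen. Assume:

(∗) *$A$ has at most one multiple eigenvalue, or no eigenvalue has even multiplicity $\ge4$.*

Normalize $\psi_0$ to be real on a small ball. By (12), it is a polynomial in the coordinates that belong to simple eigenvalues. Let $M$ be the module generated by the coefficients of this polynomial over the Weyl algebra of the remaining variables, again written $\mathcal W$. It suffices to find a frozen generator of $M$. If no variables remain, take $h=1$.

The ratio of two nonzero elements of $M$ is rational. Each $\Delta_j$ acts locally nilpotently on $M$, because its commutator action on $\mathcal W$ is locally nilpotent. We also use two standard facts [11,12]. A module generated by finitely many products of powers is holonomic, so it has finite length. The space of homomorphisms between two holonomic modules is finite dimensional.

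**The first step** is to show that every submodule of $M$ is generated by its frozen elements. The computation is a variant of the proof of Kashiwara's lemma.

Consider one eigenspace, with variables $y_1,\dots,y_m$, Laplacian $\Delta$ and Euler operator $E$. Let $V$ be a module over its Weyl algebra on which $\Delta$ is locally nilpotent, and let $V'$ be the submodule generated by $\ker\Delta$. Suppose $k\ge2$, $\ker\Delta^{k-1}\subset V'$ and $\Delta^k\psi=0$. The relations $[\Delta,y_i]=2\partial_i$, $[\Delta,q(y)]=4E+2m$ and $[\Delta,E]=2\Delta$ show that $\Delta^{k-1}$ kills

$$\Delta\psi,\qquad 2(k-1)\partial_i\psi-y_i\Delta\psi,\qquad (k-1)(4E+2m-4k)\psi-q(y)\Delta\psi .$$

Hence $\partial_i\psi\in V'$ for all $i$. It follows that $E\psi\in V'$ and $(m-2k)\psi\in V'$.

If $m$ is odd or $m=2$, this gives $\psi\in V'$, and $V=V'$ by induction on $k$. When all multiplicities are of this kind, apply this to one eigenspace after another, each time inside the kernel of the previous Laplacians.

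If only one eigenspace remains and $V$ is a nonzero submodule of $M$, then $V'\ne0$. So $f\psi\in V'$ for some polynomial $f\ne0$. Since $\partial_i\psi\in V'$, differentiation gives $(\partial^\alpha f)\psi\in V'$ for all $\alpha$. Again $\psi\in V'$, and the first step is complete.

**The second step** is to reduce to one generator. We adapt the standard proof that holonomic modules are cyclic [12].

Take a composition series $0=M_0\subset M_1\subset\dots\subset M_l=M$. Because ratios are rational, every nonzero submodule contains $M_1$, and every element of $M/M_1$ is killed by a nonzero polynomial.

Suppose a frozen $h$ generates $M/M_i$, where $i\ge2$. (For $i=l$ take $h=0$.) Put $S=M_i/M_{i-1}$. By the first step, some frozen $v\in M_i$ has nonzero image in $S$. All elements of $\mathbb R[\partial]v$ are frozen.

Their image in $S$ is infinite dimensional. Otherwise $S\otimes\mathbb C$ would contain a common eigenvector $v_1\ne0$ of the $\partial_i$. From $fv_1=0$, with $f$ a nonzero polynomial, we would get $(\partial^\alpha f)v_1=0$ for all $\alpha$, and so $v_1=0$.

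Let $\mathcal J$ be the annihilator of $h$ in $M/M_{i-1}$. The elements of $S$ killed by $\mathcal J$ form the finite dimensional space $\operatorname{Hom}(\mathcal W/\mathcal J,S)$. So there are $v'\in\mathbb R[\partial]v$ and $L\in\mathcal J$ with $Lv'\ne0$ in $S$. Then $L(h+v')$ generates $S$, and the frozen element $h+v'$ generates $M/M_{i-1}$.

Descending in $i$, we obtain a nonzero frozen $h$ that generates $M/M_1$. (If $l=1$, any nonzero frozen element will do.) Since $\mathcal Wh\supset M_1$, it generates $M$. This proves the following.

**Theorem 2.** *Every rational solution is sent to a frozen seed (14) by one Auto-BT (2). Under (∗) it is also the image of a frozen seed under one Auto-BT, and $h$ can be taken independent of the coordinates of simple eigenvalues. Condition (∗) always holds for $n\le5$. For every $n$ it holds when $A$ is scalar, in particular when $\deg u_0\le0$.*

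The solutions without real singularities are simpler. If a factor $P$ of $\psi_0$ has exponent $\lambda\notin\{0,1,2,\dots\}$, the most singular term of $\Delta^K\psi_0$ is a nonzero multiple of $q(\nabla P)^KP^{\lambda-2K}$. By (12), $P=0$ is isotropic, so it has a real point by Lemma 2. On the other hand, if $\psi_0$ is a positive polynomial, then $\Psi$ is a Gaussian average of $\psi_0$ whenever all $\tau_j>0$. This gives:

**Corollary.** *For every $n$, the reduced denominator of $u_0$ has no real zero if and only if $\psi_0$ is a polynomial without real zeros. Such a rational solution is the image of an affine solution under one Auto-BT. It stays smooth on $\mathbb R^n$ for $t\ge0$ as long as $I+tA$ is positive definite.*

### 4.2. The seeds for n ≤ 3

By Theorem 2, it remains to find the real harmonic products of powers $h$ in two and three variables.

**Two variables.** Locally $h=\operatorname{Re}f(z)$, with $z=y_1+iy_2$. If $h$ is not constant, then $\rho=h_z/h$ is rational and nonzero, so $f'(z)/\overline{f'(z)}=\rho/\bar\rho$ is rational in $z,\bar z$. Fixing $\bar z$ as an independent variable shows that $f'$ is rational. Then $h=f'/(2\rho)$ is rational, and so is $f$.

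**Three variables.** For a factor $P$ with $h=P^\lambda B$ and $\lambda\ne0,1$, equation (9) gives along its lines

$$B^2g^{2\lambda}(1+\kappa s)=\text{const}. \tag{15}$$

First, every factor with a non-integer exponent is a cone $q(y-c)$ with real $c$. If not, apply Lemma 3 to the product of the factors with non-integer exponent that are not such cones. The case $d=3$ would give such a cone, so $d=2$. Choose $p\in\Sigma$ that is not a vertex of one of the cones, and near which all factors have constant order along $\Sigma$.

The leading homogeneous part of $h$ at $p$ is harmonic. It equals $z^\lambda\bar z^{\lambda'}$ times a rational function of $z=\eta_1+i\eta_2$ and $\bar z$, with $\lambda,\lambda'\notin\mathbb Z$. Its $z$-derivative depends only on $z$, yet is multiplied by $e^{2\pi i\lambda'}$ on circling $\bar z=0$, so it vanishes. The $\bar z$-derivative vanishes for the same reason. This is impossible for a nonzero branched function.

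Next, suppose such a cone occurs, with vertex $c$. On its lines $g=1+2s$ and $\kappa=2$, so (15) says that $B$ is a multiple of $g^{-\lambda-1/2}$. A second cone $q(y-c')$ meets the line $c+\zeta s'$, with $\zeta$ isotropic, at the single point

$$1/s'=-2\zeta\cdot(c-c')/|c-c'|^2 .$$

For generic $\zeta$ these points differ for different $c'$, so $B$ would branch away from the vertex. Hence there is only one cone, $B$ is rational, and $\lambda\in\frac12+\mathbb Z$. The Kelvin transform of $h$ about $c$ is then rational.

Finally, let $h$ be rational. At a pole, (15) makes $1+\kappa s$ the square of a rational function, so $\kappa=0$. The normal direction is then constant, and the pole is a plane $\ell=0$ with isotropic normal. Choose affine coordinates $(\ell,\omega,\chi)$ with $\Delta=\partial_\ell\partial_\omega+\partial_\chi^2$, and expand $h=\sum_{j\ge-k}\ell^jB_j(\omega,\chi)$. Then

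$$(j+1)\,\partial_\omega B_{j+1}+\partial_\chi^2B_j=0 .$$

So the part with $j<0$ is itself harmonic, and by induction its coefficients are polynomials in $\omega$. They could only have poles on lines $\chi=\text{const}$. No other polar plane meets $\ell=0$ in such a line, because non-parallel isotropic vectors in $\mathbb C^3$ are never orthogonal. So these coefficients are polynomials. Subtracting all polar parts from $h$ leaves a harmonic polynomial. We obtain:

**Theorem 3.** *For $n\le3$, the rational solutions of (1) are exactly the images under one Auto-BT (2) of the following seeds (14).*

1. *If all eigenvalues of $A$ are simple, $h=1$.*
2. *If $A$ has a double eigenvalue, with coordinates $y_1,y_2$, then $h=\operatorname{Re}f(y_1+iy_2)$ with $f$ rational.*
3. *If $n=3$ and $A$ is scalar, then $h$ or its Kelvin transform about a real point is $\operatorname{Re}\sum_ip_i/\ell_i^{k_i}$. Here the sum is finite, $p_i$ are polynomials, $\ell_i$ are affine with isotropic gradient, $k_i\ge0$ are integers, and each term is harmonic.*

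For example, the solutions (11)–(13) of [3] have polynomial $\psi_0$ after a shift of time. In $\mathbb R^3$, the seed $h=1/|x|$ with $A=0$, $b=0$ and $L=|x|^2$ gives

$$u=-2\mu\nabla\ln\left(|x|+\frac{2\mu t}{|x|}\right),$$

which does not come from a heat polynomial. For $n=4$ and $A=\operatorname{diag}(a_1,a_1,a_2,a_2)$, the function $h=\operatorname{Re}f(y_1+iy_2,\,y_3+iy_4)$ is frozen for every rational $f$ of two variables.

## 5. Conclusion

The real rational solutions of the irrotational Burgers system have been classified in every dimension by the criterion (12) and the finite formula (13). Each is sent by one Auto-BT to a harmonic seed frozen into an affine flow. For $n\le5$ each is also generated from such a seed, and for $n\le3$ the seeds are explicit.

Two questions are not settled here. We have not proved generation from a frozen seed when (∗) fails, which requires $n\ge6$, although Theorem 1 covers that case. We also give no explicit list of the frozen seeds for $n\ge4$.
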